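# On optimal approximations of arbitrary order for SDEs: the case of super-linear coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabanis and Zhang (arXiv:1707.05086) constructed an explicit scheme of order $1+\beta/2$ for SDEs with super-linear coefficients whose diffusion coefficient is of class $C^{2+\beta}$. We determine the best order that any method can attain, for diffusion coefficients in $C^r$ and drifts in $C^s$, with arbitrary $r,s\ge1$. If $n$ evaluations of the coefficients and unrestricted use of the Wiener path are allowed, the minimal $\mathcal L^2$ error is of exact order $\delta_n^r+\delta_n^sn^{-1/2}$. Here $\delta_n$ is $n^{-1}$, $n^{-2/3}$, $(n\log n)^{-1/2}$ or $n^{-1/2}$, according to the dimensions of the state and the noise. An explicit Itô–Taylor scheme is optimal when both dimensions are at least three. For scalar noise, a new explicit scheme has order $2r/3$, while no method based on iterated integrals over a uniform grid exceeds $r/2$. For systems, the same exponents govern, up to logarithms, the number of bits of the Wiener path needed to solve all such equations.

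## 1. Introduction

The explicit Euler scheme can diverge when the coefficients of an SDE grow super-linearly [6]. This has led to tamed explicit schemes of order $1/2$ [7, 18] and order $1$ [12], and to the conjecture in [12] that every order can be reached. Sabanis and Zhang [19] confirmed it for order $3/2$, and obtained order $1+\beta/2$ when the second derivatives of the diffusion coefficient are only $\beta$-Hölder continuous. Two questions lie behind this work. Which order is possible at a given smoothness? Is the Itô–Taylor expansion the right way to reach it?

The known lower bounds do not settle these questions. They concern methods that observe the Wiener path through point values or time integrals [2, 3, 16, 17], whereas high order schemes use iterated integrals. See also [21] for stochastic integration. For ordinary differential equations with a $C^s$ right-hand side, the best randomized error from $n$ evaluations is known to be of order $n^{-s-1/2}$ [5, 9]. We are not aware of a corresponding result for SDEs.

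In this article, both questions are answered under the coercivity and monotonicity conditions of [19], without ellipticity or commutativity. Theorem 1 gives the exact order of the minimal error among all adaptive randomized algorithms. It is governed by the number of small cubes that a diffusion path visits. Theorem 2 gives explicit derivative-free schemes of arbitrary order, and shows that iterated integrals are strictly suboptimal for scalar noise. Theorem 3 treats the compression of the noise. Ferrucci, Perrée and Lyons [4] optimize over signature representations for linear equations and propose the study of optimal encodings of random paths. Theorem 3 compares all encodings, for nonlinear equations.

Several ingredients are classical. Lower bounds by random signs, and Monte Carlo correction of an interpolation residual, go back to Bakhvalov [1]; see also [5]. A randomized drift was used at order one by Kruse and Wu [11]. Lemma 4 is a variant of the fundamental theorem of Tretyakov and Zhang [20]. Stopping a scheme outside a large ball appears in [14]; see also [8]. Lemma 3 is a standard Wiener sausage estimate [13].

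We close this section with notation. Euclidean and Hilbert–Schmidt norms are denoted by $|\cdot|$, the $\mathcal L^p$ norm by $\|\cdot\|_p$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. For $r=k+\beta$ with $k$ an integer and $\beta\in(0,1]$, let $\|f\|_{r,x}$ be the $C^{k,\beta}$ norm of $f$ on the closed unit ball around $x$. Thus $r=1$ means locally Lipschitz. A $\delta$-cube is a cell of the grid of mesh $\delta$. The symbol $\asymp$ denotes two-sided bounds up to constants.

## 2. Main results

Let $W$ be an $m$-dimensional Wiener process on a complete probability space that also carries independent variables for randomization. For a fixed $x_0\in\mathbb R^d$, consider
$$X_t=x_0+\int_0^tb(X_u)\,du+\int_0^t\sigma(X_u)\,dW_u,\qquad t\in[0,1].\tag{2.1}$$
Fix $r,s,\rho\ge1$, $p_0\ge6\rho+2$, $p_1>2$ and $K\ge4p_0$, and put $\Lambda(x)=\langle x\rangle^\rho$. Let $\mathcal F$ be the class of pairs $(b,\sigma)$ that satisfy the following for all $x,x'\in\mathbb R^d$.

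**A-1** $\;2x\cdot b(x)+(p_0-1)|\sigma(x)|^2\le K\langle x\rangle^2$.

**A-2** $\;2(x-x')\cdot(b(x)-b(x'))+(p_1-1)|\sigma(x)-\sigma(x')|^2\le K|x-x'|^2$.

**A-3** $\;\|b\|_{s,x}\le K\Lambda(x)^2$.

**A-4** $\;\|\sigma\|_{r,x}\le K\Lambda(x)$.

**Remark 1.** Positive constants $c,C$ may change from line to line. They depend only on $d,m,x_0$, the parameters above and any subscripts shown.

**Remark 2.** Fix a subset $S$ of the unit ball that is unisolvent for polynomials of degree less than $r$. For $\delta\le1$, let $P=P^{z,\delta}\sigma$ be the polynomial of degree less than $r$ that interpolates $\sigma$ on $z+\delta S$. Its coefficients in powers of $x-z$ are bounded by $C\Lambda(z)$. Moreover, if $|x-z|,|x'-z|\le u$, then
$$\begin{aligned}|(\sigma-P)(x)|&\le C\Lambda(z)(1+u)^\rho(\delta+u)^r,\\ |(\sigma-P)(x)-(\sigma-P)(x')|&\le C\Lambda(z)(1+u)^\rho(\delta+u)^{r-1}|x-x'|.\end{aligned}\tag{2.2}$$
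The same holds for $P^{z,\delta}b$, with $s,2\rho,\Lambda^2$ in place of $r,\rho,\Lambda$. The proof is in the Appendix.

An *algorithm* successively chooses points and receives the values of $b$ and $\sigma$ there. After $\nu$ evaluations it stops and returns $\widehat X$. Each choice, the decision to stop and the output are measurable functions of the values received, the randomization and the **whole** path of $W$. Define
$$e_n=\inf\Big\{\sup_{\mathcal F}\|X_1-\widehat X\|_2:\ \sup_{\mathcal F}\mathbb E\nu\le n\Big\}.$$
For $\delta\le1/4$ and $n\ge2$, define $g(\delta)$ and $\delta_n$ by the table below. The last column is used in the proofs.

| dimensions | $g(\delta)$ | $\delta_n$ | reference process $\Xi_t$ |
|---|---|---|---|
| $d=1$ | $\delta$ | $n^{-1}$ | $W^1_t$ |
| $m=1<d$ | $\delta^{3/2}$ | $n^{-2/3}$ | $(W^1_t,t)$ |
| $\min(d,m)=2$ | $\delta^2\log(1/\delta)$ | $(n\log n)^{-1/2}$ | $(W^1_t,W^2_t)$ |
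| $\min(d,m)\ge3$ | $\delta^2$ | $n^{-1/2}$ | $(W^1_t,W^2_t,W^3_t)$ |

**Theorem 1.** *For all $n\ge2$,*
$$e_n\asymp\delta_n^r+\delta_n^s\,n^{-1/2}.$$
*The lower bound remains true if each evaluation also returns all existing derivatives.*

**Corollary 1.** *On the subclass of $\mathcal F$ with constant $\sigma$, the minimal error is of exact order $\delta_n^sn^{-1/2}$.*

We turn to explicit schemes. Let $h\le1/4$ with $1/h\in\mathbb N$. A *one-step map* $\Phi(y)$ is a function of $y$, of $W$ on $[0,h]$ and of an independent variable $\theta$. Let $\Phi_k$ be its copy driven by $W_{kh+\cdot}-W_{kh}$ and a fresh $\theta_k$. Given $\varepsilon\le1$ and $\mu\ge1$, put $D=\{y:\varepsilon\Lambda(y)^{\mu+2}\le1\}$ and, for $k<1/h$,
$$Y_0=x_0,\qquad Y_{k+1}=\begin{cases}\Phi_k(Y_k),&Y_k\in D,\\ Y_k,&Y_k\notin D.\end{cases}\tag{2.3}$$

For a word $\alpha$ in the letters $0,\dots,m$, let $I_\alpha(t)$ be the iterated Itô integral over $[0,t]$, with $W^0_t=t$. The *weight* $w(\alpha)$ is the length of $\alpha$ plus its number of zeros. By Itô's product formula, $I_\alpha I_{\alpha'}$ is a linear combination of iterated integrals of weight $w(\alpha)+w(\alpha')$.

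Let $P_b=P^{y,\sqrt h}b$, $P_\sigma=P^{y,\sqrt h}\sigma$ and $Z^0=y$. Obtain $Z^{j+1}_t$ by expanding
$$y+\int_0^tP_b(Z^j_u)\,du+\int_0^tP_\sigma(Z^j_u)\,dW_u$$
in iterated integrals and deleting those of weight greater than $j+1$. Put $q=\lceil\min(r,s+1)\rceil+1$ and $Z=Z^q$. This is the Wagner–Platen expansion [10] for the interpolated coefficients.

**Scheme I.** Take $\mu=\min(r,s+1)$, $\varepsilon=h^{\mu/2}$, $\theta$ uniform on $[0,1]$, and
$$\Phi(y)=Z_h+h\,(b-P_b)\big(y+\sqrt\theta\,\sigma(y)W_h\big).$$

**Scheme II.** Assume $s\ge r$, and construct all interpolants and $Z$ as if $s=r$. Take $\mu=2r$ and $\varepsilon=h^r$. For $i\in\mathbb Z^m$, let $\chi_i(t)$ be the indicator of $W_t\in h(i+[0,1)^m)$, and put
$$z_i=y+h\sigma(y)i,\qquad \tilde b_t=\sum_i\chi_i(t)(P^{z_i,h}b)(Z_t),\qquad\tilde\sigma_t=\sum_i\chi_i(t)(P^{z_i,h}\sigma)(Z_t).$$
Starting from $U^0=Z$, define
$$U^{j+1}_t=y+\int_0^t\big[\tilde b+\nabla P_b(Z)(U^j-Z)\big]du+\int_0^t\big[\tilde\sigma+\nabla P_\sigma(Z)(U^j-Z)\big]dW,\qquad\Phi(y)=U_h^{\lceil r\rceil}.$$

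Call an iterated integral *localized at $i$* if exactly one of its integrators $dW^l_t$, $0\le l\le m$, is replaced by $\chi_i(t)\,dW^l_t$. The product of such an integral with an ordinary one is a combination of integrals localized at $i$. Since the recursion is affine in $U^j$, the map $\Phi(y)$ is a linear combination of boundedly many ordinary integrals and, for each $h$-cube visited by $W$, boundedly many localized ones.

In the *total cost*, one unit is charged for each evaluation, arithmetic operation, random number, visited cube, and ordinary or localized iterated integral.

**Theorem 2.**

*(i) Let $\mu=\min(r,s+1)$ and $p_0\ge2+2\rho(\mu+2)$. Scheme I has total cost at most $C/h$, and $\max_k\|X_{kh}-Y_k\|_2\le Ch^{\mu/2}$.*

*(ii) Let $m\le2$, $s\ge r$ and $p_0\ge2+4\rho(r+1)$. Scheme II satisfies $\max_k\|X_{kh}-Y_k\|_2\le Ch^r$. Its expected total cost is at most $Ch^{-3/2}$ if $m=1$, and at most $Ch^{-2}/\log(1/h)$ if $m=2$.*

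*(iii) Let $m=1<d$ and $l\ge1$. Let $\mathcal G_{n,l}$ be generated by all ordinary iterated integrals of weight at most $l$ over the intervals $[k/n,(k+1)/n]$. Then*
$$\sup_{\mathcal F}\big\|X_1-\mathbb E[X_1|\mathcal G_{n,l}]\big\|_2\ge c_l\,n^{-r/2}.$$

Thus the order of $e_n$ is attained at expected total cost $n$ by Scheme I when $\min(d,m)\ge3$, and by Scheme II when $m\le2\le d$ and $s\ge r$.

Finally, an *$n$-bit code* is a measurable map $\mathsf c$ from Wiener paths to $\{0,1\}^n$, chosen before the equation is known. The decoder knows $b$ and $\sigma$ completely, so the minimal error is
$$\bar e_n=\inf_{\mathsf c}\sup_{\mathcal F}\big\|X_1-\mathbb E[X_1|\mathsf c(W)]\big\|_2 .$$

**Theorem 3.** *Let $d\ge2$, $s\ge r$ and $p_0\ge2+4\rho(r+1)$. For all $n\ge2$,*
$$c\,\delta_n^r\le\bar e_n\le C\delta_n^r(\log n)^{4r/3}.$$
*The upper bound is attained by rounding ordinary iterated integrals if $m\ge2$, and ordinary and localized ones if $m=1$.*

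**Remark 3.** Write $\rho'\ge2$ for the growth exponent in [19]. The assumptions made there give ours with $r=2+\beta$, $s=3$ and $\rho=\rho'/2+1$. Their condition $p_0\ge10\rho'+2$ implies the one in Theorem 2(i). For deterministic initial values, Scheme I therefore recovers the order $1+\beta/2$, and $s=1+\beta$ already suffices. By Theorem 1, this order cannot be improved on $\mathcal F$ when $\min(d,m)\ge3$.

**Remark 4.** The schemes are stabilized by stopping, so the particular taming factor of [12, 19] is not analysed. The thresholds on $p_0$ are not claimed to be sharp. As in [19], stochastic integrals of $W$ are treated as given, and their simulation is not addressed. Theorems 1 and 3 do not depend on this convention.

## 3. Moment bounds

Write $V(x)=\langle x\rangle^{p_0}$, and let $X^y$ be the solution started at $y$.

**Lemma 1.** *Equation (2.1) has a unique solution. For $t\le1$, one has $\mathbb EV(X^y_t)\le e^{Ct}V(y)$ and*
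$$\mathbb E|X^x_t-X^y_t|^2+(p_1-2)\,\mathbb E\int_0^t|\sigma(X^x_u)-\sigma(X^y_u)|^2du\le e^{Kt}|x-y|^2 .$$

*Proof.* The coefficients are locally Lipschitz and satisfy A-1, which gives existence and uniqueness [15]. The bounds follow from Itô's formula, localization and Gronwall's lemma, using A-1 and A-2 respectively. ∎

The following notation is used for one step. Fix $y$, write $\Lambda=\Lambda(y)$, and suppose that $\lambda:=\Lambda\sqrt h\le1$. For a process on $[0,h]$, write $U=O(a)$ if $\sup_t\|U_t\|_p\le C_pa$ for every $p<\infty$. By the Hölder and Burkholder–Davis–Gundy (BDG) inequalities,
$$O(a)O(a')=O(aa'),\qquad\int_0^\cdot\Lambda\,O(a)\,dW=O(\lambda a),\qquad\int_0^\cdot\Lambda^2O(a)\,du=O(\lambda^2a).$$
Note that $\Lambda(x)\le C\Lambda(1+|x-y|)^\rho$. At points $x=y+O(\lambda)$, all powers of $1+|x-y|$ are $O(1)$.

Let $\pi$ be the projection onto the closed unit ball around $y$. Let $\bar X$ solve the SDE with coefficients $b\circ\pi$, $\sigma\circ\pi$ and initial value $y$. It agrees with $X^y$ up to the exit time $\tau$ from this ball, and $\sup_{t\le h}|\bar X_t-y|=O(\lambda)$. Hence, for every $M$,
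$$\mathbb P(\tau\le h)\le C_M\lambda^M,\qquad\bar X_t=y+\int_0^tb(\bar X)\,du+\int_0^t\sigma(\bar X)\,dW+O(\lambda^M).\tag{3.1}$$
The local Lipschitz bounds then give
$$\bar X_t=y+\sigma(y)W_t+O(\lambda^2),\qquad\mathbb E\bar X_h=y+hb(y)+O(\lambda^3).\tag{3.2}$$

Now let $h^{\mu/2}\le\varepsilon\le1$ and $p_0\ge2+2\rho(\mu+2)$. For $y\in D$ one has $\lambda\le h^{1/(\mu+2)}$, so $\mathbb P(\tau\le h)\le C_Mh^M$ for every $M$. In this setting, call $\Phi$ *consistent* if, for all $y\in D$ and $p\ge2$, the error $\mathcal E=\Phi(y)-\bar X_h$ satisfies
$$|\mathbb E\mathcal E|\le Ch\varepsilon\Lambda^{\mu+2},\quad\|\mathcal E\|_2\le C\sqrt h\,\varepsilon\Lambda^{\mu+1},\quad\|\mathcal E\|_6\le C\varepsilon\Lambda^\mu,\quad\mathbb E|\mathcal E|^p\le C_ph.\tag{3.3}$$
When $\varepsilon=h^{\mu/2}$, all four bounds follow from
$$\mathcal E=O(\lambda^{\mu+1}),\qquad\mathbb E\mathcal E=O(\lambda^{\mu+2}).\tag{3.4}$$

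**Lemma 2.** *If $\Phi$ is consistent, then $\max_k\mathbb EV(Y_k)\le C$ and $\mathbb P(\max_kV(Y_k)>u)\le C/u$ for all $u>0$.*

*Proof.* Let $y\in D$. Splitting according to whether $\tau>h$, one obtains from Lemma 1 that $\mathbb EV(\bar X_h)\le(1+Ch)V(y)$. Put $\Delta=|\bar X_h-y|$. Taylor's formula gives
$$V(\bar X_h+\mathcal E)\le V(\bar X_h)+\nabla V(y)\cdot\mathcal E+CV(y)(1+\Delta+|\mathcal E|)^{p_0}\big(\Delta|\mathcal E|+|\mathcal E|^2\big).$$
The second term has mean at most $ChV(y)$. On $\{\tau>h\}$ one has $\Delta\le1$, so by (3.3) the last term contributes at most $CV(y)(\lambda\|\mathcal E\|_2+h)\le ChV(y)$. On $\{\tau\le h\}$, the Cauchy–Schwarz inequality gives the same bound. Therefore $(1+Ch)^{-k}V(Y_k)$ is a nonnegative supermartingale, and both claims follow. ∎

The next lemma bounds the moments of the number of cubes visited by a path. Let $\Xi$ be a $k$-dimensional Wiener process or the process $(W^1_t,t)$. Let $\mathcal N(t,\delta)$ be the number of closed $\delta$-cubes that it visits during $[0,t]$, and put
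$$G(t,\delta)=\int_0^t\mathbb P(|\Xi_u|\le\delta)\,du.$$

**Lemma 3.** *For every $p\in\mathbb N$, one has $\|\mathcal N(t,\delta)\|_p\le C_p\,t/G(t,\delta)$.*

*Proof.* Let $H_Q$ be the hitting time of the cube $Q$. By the strong Markov property, the expected time spent within distance $\delta$ of $Q$ before time $2t$ is at least $\mathbb P(H_Q\le t)G(t,\delta)$. These neighbourhoods have bounded overlap. Hence $\mathbb E\mathcal N\le Ct/G$ for every starting point. For general $p$, use
$$\mathcal N^p\le p!\sum_{Q_1,\dots,Q_p}\mathbf 1\{H_{Q_1}\le\dots\le H_{Q_p}\le t\}$$
and apply the strong Markov property successively. ∎

For a $k$-dimensional Wiener process, $\mathbb P(|\Xi_u|\le\delta)\asymp\min(1,\delta/\sqrt u)^k$. Integration gives
$$G(\delta,\delta)\ge c\delta^{3/2},\quad c\delta^2\log(1/\delta),\quad c\delta^2\qquad\text{for }k=1,\ k=2,\ k\ge3\text{ respectively}.\tag{3.5}$$
In the same way, the reference process in each row of the table satisfies
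$$G(1,\delta)\asymp G(1,2\delta)\asymp g(\delta).\tag{3.6}$$

## 4. Proof of main results

**Lemma 4.** *If $\Phi$ is consistent, then $\max_k\|X_{kh}-Y_k\|_2\le C\varepsilon$.*

*Proof.* Let $y\in D$. Since $p_0\ge8$ and $\langle y\rangle\le h^{-1/2}$, for every $M$ one has
$$\|X^y_h-\bar X_h\|_6\le\|X^y_h-\bar X_h\|_8\,\mathbb P(\tau\le h)^{1/24}\le C_Mh^M.$$
So the first three bounds in (3.3) also hold for $\mathcal E'=\Phi(y)-X^y_h$.

For $x\in\mathbb R^d$, put $\Delta b=b(X^x)-b(X^y)$ and $\Delta\sigma=\sigma(X^x)-\sigma(X^y)$. Then
$$\begin{aligned}\mathbb E|X^x_h-\Phi(y)|^2={}&\mathbb E|X^x_h-X^y_h|^2+\|\mathcal E'\|_2^2-2(x-y)\cdot\mathbb E\mathcal E'\\&-2\,\mathbb E\Big[\mathcal E'\cdot\int_0^h\Delta\sigma\,dW\Big]-2\,\mathbb E\Big[\mathcal E'\cdot\int_0^h\Delta b\,du\Big].\end{aligned}$$
The fourth term is at most $(p_1-2)\mathbb E\int_0^h|\Delta\sigma|^2du+C\|\mathcal E'\|_2^2$, and the integral is absorbed by Lemma 1. For the fifth term, use
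$$|\Delta b|\le C\big(\Lambda(X^x)^2+\Lambda(X^y)^2\big)|X^x-X^y|$$
and Hölder's inequality with exponents $3,2,6$. As $6\rho\le p_0$, this term is at most $Ch|x-y|(\Lambda(x)^2+\Lambda(y)^2)\,\varepsilon\Lambda(y)^\mu$. Young's inequality now yields
$$\mathbb E|X^x_h-\Phi(y)|^2\le(1+Ch)|x-y|^2+Ch\varepsilon^2\big(\Lambda(x)+\Lambda(y)\big)^{2\mu+4}.$$

The events $\{Y_k\in D\}$ decrease in $k$, and $\rho(2\mu+4)\le p_0$. By the Markov property and Lemmas 1 and 2, the numbers $a_k=\mathbb E[|X_{kh}-Y_k|^2;Y_k\in D]$ satisfy $a_{k+1}\le(1+Ch)a_k+Ch\varepsilon^2$. Hence $a_k\le C\varepsilon^2$.

Outside $D$ one has $\langle Y_k\rangle>R:=\varepsilon^{-1/(\rho(\mu+2))}$. Therefore
$$\mathbb E\big[|X_{kh}-Y_k|^2;Y_k\notin D\big]\le C\,\mathbb P(Y_k\notin D)^{1-2/p_0}\le CR^{2-p_0}\le C\varepsilon^2.\qquad∎$$

**Lemma 5.** *Let $\mu=\min(r,s+1)$ and $\lambda\le1$. Then $\bar X-Z=O(\lambda^{\mu+1})$, and Scheme I satisfies (3.4).*

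*Proof.* The coefficients of $P_b$ and $P_\sigma$ are bounded by $C\Lambda^2$ and $C\Lambda$. By induction, the coefficient of $I_\alpha$ in each expansion of $Z^j-y$ is bounded by $C\Lambda^{w(\alpha)}$, before or after deletion. Since $I_\alpha=O(h^{w(\alpha)/2})$, it follows that $Z^j-y=O(\lambda)$, and that the part deleted in forming $Z^{j+1}$ is $O(\lambda^{j+2})$.

We claim that $\bar X-Z^j=O(\lambda^{\min(j,\mu)+1})$. This is clear for $j=0$. If it holds for $j$, then (2.2) gives
$$\begin{aligned}\sigma(\bar X)-P_\sigma(Z^j)&=\Lambda\,O\big(\lambda^r+\lambda^{\min(j,\mu)+1}\big),\\ b(\bar X)-P_b(Z^j)&=\Lambda^2O\big(\lambda^s+\lambda^{\min(j,\mu)+1}\big).\end{aligned}$$
Integrating and using (3.1), one obtains $\bar X-Z^{j+1}=O(\lambda^{r+1}+\lambda^{s+2}+\lambda^{\min(j,\mu)+2})$. This proves the claim and the first assertion.

Put $f=b-P_b$. The random correction in Scheme I is $h\Lambda^2O(\lambda^s)=O(\lambda^{s+2})$, so $\mathcal E=O(\lambda^{\mu+1})$. Since $q-1\ge\mu$ and stochastic integrals have mean zero,
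$$\mathbb E(\bar X_h-Z_h)=\mathbb E\int_0^hf(\bar X_t)\,dt+O(\lambda^{\mu+2}).$$
The correction has mean $\mathbb E\int_0^hf(y+\sigma(y)W_t)\,dt$, because $\sqrt\theta\,W_h$ has the law of $W_{\theta h}$. By (2.2) and (3.2),
$$f(\bar X_t)-f(y+\sigma(y)W_t)=\Lambda^2O(\lambda^{s-1}\lambda^2).$$
Hence $\mathbb E\mathcal E=O(\lambda^{\mu+2}+\lambda^{s+3})=O(\lambda^{\mu+2})$. ∎

**Lemma 6.** *Scheme II satisfies (3.4) with $\mu=2r$.*

*Proof.* Lemma 5 with $s=r$ gives $\bar X-Z=O(\lambda^{r+1})$. Let $z(t)$ be the point $z_i$ for which $\chi_i(t)=1$. Then $|z(t)-y-\sigma(y)W_t|\le C\Lambda h\le C\lambda^2$. By (3.2), it follows that $z(t)-y=O(\lambda)$ and $Z_t-z(t)=O(\lambda^2)$. Applying (2.2) at $z(t)$, with mesh $h\le\lambda^2$, gives
$$\sigma(Z)-\tilde\sigma=\Lambda\,O(\lambda^{2r}).$$
Next, apply the second bound in (2.2) to $\sigma-P_\sigma$, and Taylor's formula to $P_\sigma$. This yields
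$$\sigma(\bar X)-\sigma(Z)-\nabla P_\sigma(Z)(\bar X-Z)=\Lambda\,O\big(\lambda^{r-1}\lambda^{r+1}+\lambda^{2r+2}\big)=\Lambda\,O(\lambda^{2r}).$$
Adding the two estimates, one obtains
$$\sigma(\bar X)-\big[\tilde\sigma+\nabla P_\sigma(Z)(U^j-Z)\big]=\Lambda\,O(\lambda^{2r})+\nabla P_\sigma(Z)(\bar X-U^j).$$
The same holds for $b$, with $\Lambda^2$ in place of $\Lambda$. By (3.1) and induction,
$$\bar X-U^j=O\big(\lambda^{\min(r+1+j,\,2r+1)}\big).$$
Taking $j=\lceil r\rceil$ gives $\mathcal E=O(\lambda^{2r+1})$. For $j=\lceil r\rceil-1$, the two drift integrands differ by $\Lambda^2O(\lambda^{2r})$. Hence $\mathbb E\mathcal E=O(\lambda^{2r+2})$. ∎

The upper bound in Theorem 1 comes from an Euler scheme with a very small step, which reuses its evaluations. Let $\delta$ be a small power of $2$, and put
$$N=1/g(\delta)\ge1/\delta,\qquad\varepsilon=\delta^r+\delta^sN^{-1/2}\le1,\qquad\mu=1.$$
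Let $(\psi_z)_{z\in\delta\mathbb Z^d}$ be the partition of unity by tensor products of hat functions. Define
$$\sigma_\delta=\sum_z\psi_zP^{z,\delta}\sigma,\qquad b_\delta=\sum_z\psi_zP^{z,\delta}b.$$
By (2.2), $|\sigma-\sigma_\delta|\le C\Lambda\delta^r$ and $|b-b_\delta|\le C\Lambda^2\delta^s$, and $\sigma_\delta$ has local Lipschitz constant at most $C\Lambda$.

Let $h$ be a power of $2$ with $h\le\min(\varepsilon^2,\delta\varepsilon/4,1/N)$. Let $\theta$ be a Bernoulli variable with mean $Nh$. Use (2.3) with
$$\Phi(y)=y+hb_\delta(y)+\sigma_\delta(y)W_h+\frac\theta N(b-b_\delta)(y).\tag{4.1}$$
The interpolation values for a $\delta$-cube are requested when a point $Y_k\in D$ first falls in it, and are then stored. The value $b(Y_k)$ is requested only if $\theta_k=1$.

**Lemma 7.** *This algorithm has error at most $C\varepsilon$ and uses at most $CN$ evaluations on average.*

*Proof.* *Error.* For $y\in D$, write
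$$\mathcal E=\big[y+hb(y)+\sigma(y)W_h-\bar X_h\big]+(\sigma_\delta-\sigma)(y)W_h+\frac{\theta-Nh}N(b-b_\delta)(y).$$
The bracket is $O(\lambda^2)$ and its mean is $O(\lambda^3)$, by (3.2). The other two terms are centred. The second term is $O(\sqrt h\,\varepsilon\Lambda)$. For $p\ge2$, the third has $p$-th moment at most $Nh\,(C\varepsilon\Lambda^2N^{-1/2})^p$. Since $\sqrt h\le\varepsilon$,
$$|\mathbb E\mathcal E|\le Ch\varepsilon\Lambda^3,\qquad\mathbb E|\mathcal E|^p\le C_ph(\varepsilon\Lambda^2)^p.$$
On $D$ one has $\varepsilon\Lambda^2\le1$ and $h^{1/6}\Lambda\le1$. So (3.3) holds, and Lemma 4 applies.

*Cost.* The expected number of indices with $\theta_k=1$ is $N$. It remains to count cubes. Let $L$ be a power of $2$ with $1\le L\le2\varepsilon^{-1/3}$. Stop the chain at the first index for which $Y_k\notin D$ or $\Lambda(Y_k)>L$. Let $\mathcal M_L$ be the number of $\delta$-cubes containing a point of the chain before this index. We show that
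$$\|\mathcal M_L\|_2\le CL^2N.\tag{4.2}$$
For $d=1$ this is immediate, since the points lie in $[-L,L]$.

Let $d\ge2$. Divide $[0,1]$ into $L^2/\delta$ blocks of length $u=\delta/L^2$, which is a multiple of $h$. Fix a block, shift its left endpoint to time $0$, and condition on the past. Let $y$ be the current point. Until the chain is stopped,
$$Y_k=y+\sigma_\delta(y)W_{kh}+R_k,$$
where $R_k$ is the sum of three parts.

- The terms $hb_\delta(Y_i)$ contribute at most $CL^2u=C\delta$.
- The Bernoulli terms contribute at most $CL^2\delta^sN^{-1}$ times a binomial variable of mean $Nu$. This has $\mathcal L^p$ norm at most $C_p(\delta+L^2\delta^s/N)$. Since $L^2\le4(\delta^sN^{-1/2})^{-2/3}$, one has $L^2\delta^s/N\le4\delta^{s/3}N^{-2/3}\le4\delta$.
- The remaining part is the martingale with integrand $\sigma_\delta(Y_i)-\sigma_\delta(y)$. The first two bounds and BDG give $\|\max_k|Y_k-y|\|_p\le C_p\sqrt\delta$. A second application of BDG bounds the maximum of this martingale in $\mathcal L^p$ by $C_pL\sqrt\delta\sqrt u=C_p\delta$.

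Thus $R^*=\max_k|R_k|$ satisfies $\|R^*\|_p\le C_p\delta$.

By the singular value decomposition and scaling, $\sigma_\delta(y)W_t=AB_{L^2t}$, where $|A|\le C$ and $B$ is a Wiener process of dimension $\min(d,m)$. The block corresponds to the time interval $[0,\delta]$ for $B$. Its points therefore lie in $\mathcal N(\delta,\delta)$ balls of radius $C\delta+R^*$, and meet at most
$$C\,\mathcal N(\delta,\delta)\,(1+R^*/\delta)^d$$
cubes. By Hölder's inequality, Lemma 3 and (3.5), this number has $\mathcal L^2$ norm at most $C\delta N$. Summing over the blocks gives (4.2).

Finally, let $L^*\ge1$ be the least power of $2$ that bounds $\Lambda(Y_k)$ for all $Y_k\in D$. Lemma 2 gives $\mathbb P(L^*=L)\le CL^{-p_0/\rho}$. Since $p_0>6\rho$,
$$\mathbb E\mathcal M_{L^*}\le\sum_L\|\mathcal M_L\|_2\,\mathbb P(L^*=L)^{1/2}\le CN\sum_LL^{-1}\le CN.\qquad∎$$

For the lower bounds, let $\Xi$ be the reference process, with values in $\mathbb R^k$. The process $X^0=x_0+(\Xi,0)$ solves (2.1) for constant coefficients $(b_0,\sigma_0)$. Fix a smooth $\varphi\not\equiv0$ with compact support in $(0,1)^k$ and $0\le\varphi\le1$. For $Q=\delta(z+[0,1)^k)$, $z\in\mathbb Z^k$, put $\varphi_Q(x)=\varphi(x/\delta-z)$ and
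$$\tau_Q=\int_0^1\mathbf 1_Q(\Xi_t)\,dt,\qquad A_Q=\int_0^1\varphi_Q(\Xi_t)\,dt,\qquad\xi_Q=\int_0^1\varphi_Q(\Xi_t)\,dW^1_t.$$

**Lemma 8.** *There is $c_0>0$ such that, for all small $\delta$,*
$$\sum_Q\mathbb EA_Q\ge\sum_Q\mathbb E\xi_Q^2\ge c_0,\qquad\sum_Q\mathbb E\big(\tau_Q^2+\xi_Q^4\big)\le Cg(\delta),\qquad\mathbb E\#\{Q:A_Q>0\}\le\frac C{g(\delta)}.$$

*Proof.* One has $\mathbb E\xi_Q^2=\mathbb E\int_0^1\varphi_Q(\Xi_t)^2dt\le\mathbb EA_Q$. For $t$ uniform on $[0,1]$, the variable $\Xi_t/\delta$ modulo $\mathbb Z^k$ becomes uniformly distributed as $\delta\to0$. Hence $\sum_Q\mathbb E\xi_Q^2\to\int\varphi^2>0$.

Two points of one cube are at distance at most $2\delta$, so $\sum_Q\mathbb E\tau_Q^2\le2G(1,2\delta)\le Cg(\delta)$ by (3.6). BDG gives $\mathbb E\xi_Q^4\le C\mathbb E\tau_Q^2$. The last bound follows from Lemma 3 and (3.6). ∎

Regard $\varphi_Q$ as a function on $\mathbb R^d$ through the first $k$ coordinates of $x-x_0$. Let $\eta_Q$ be independent symmetric signs, and put $F=\sum_Q\eta_Q\varphi_Q$. Consider two random equations:

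- **(D)** add $a\delta^rF$ to the $(1,1)$ entry of $\sigma_0$;
- **(B)** add $a\delta^sF$ to the first component of $b_0$.

The perturbations have norm at most $Ca$ in $C^r$ and $C^s$ respectively, and are $Ca$-Lipschitz. Since $K\ge4p_0$, both equations belong to $\mathcal F$ when $a$ is small. Below, norms also average over the signs. Let $\Delta_t$ be the first coordinate of $X_t-X^0_t$; the other coordinates vanish.

**Lemma 9.** *In cases (D) and (B) respectively,*
$$\Big\|\Delta_1-a\delta^r\sum_Q\eta_Q\xi_Q\Big\|_2\le Ca^2\delta^r,\qquad\Big\|\Delta_1-a\delta^s\sum_Q\eta_QA_Q\Big\|_2\le Ca^2\delta^s\sqrt{g(\delta)}.$$

*Proof.* In case (D), $\Delta_t=a\delta^r\int_0^tF(X)\,dW^1$, so $\|\Delta_t\|_2\le a\delta^r$. Replacing $X$ by $X^0$ in this integral costs at most $Ca\sup_t\|\Delta_t\|_2$.

In case (B), put $S_t=a\delta^s\int_0^tF(X^0)\,du$. Then $|\Delta_t-S_t|\le Ca\int_0^t|\Delta_u|\,du$. Averaging over the signs gives
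$$\|S_t\|_2^2\le a^2\delta^{2s}\sum_Q\mathbb E\tau_Q^2\le Ca^2\delta^{2s}g(\delta).$$
Gronwall's lemma bounds $\|\Delta_t\|_2$ by $Ca\delta^s\sqrt{g(\delta)}$, and the claim follows. ∎

**Proof of Theorem 1.** For the upper bound, apply Lemma 7 with a power of two $\delta\asymp\delta_n$ that is large enough to make the expected cost at most $n$. Then $g(\delta)\asymp1/n$. For bounded $n$, the output $0$ suffices.

For the lower bound, take $\delta=\kappa\delta_n$, with $\kappa$ a small constant. Then $g(\delta)\asymp1/n$, and $ng(\delta)$ can be made as small as required, uniformly in $n$. Run any algorithm of expected cost at most $n$ on (D) or (B).

An evaluation, with or without derivatives, reveals at most the sign of one cube. Let $\mathcal R$ be the set of cubes queried, so that $\mathbb E|\mathcal R|\le n$. Condition on $W$, the randomization, $\mathcal R$ and the signs in $\mathcal R$. This determines $X^0$ and the output, while the other signs remain independent and symmetric. Consequently, the mean square error in estimating $\sum\eta_Q\xi_Q$ is at least $\mathbb E\sum_{Q\notin\mathcal R}\xi_Q^2$. The same holds with $A_Q$ in place of $\xi_Q$.

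By the Cauchy–Schwarz inequality and Lemma 8,
$$\mathbb E\sum_{Q\in\mathcal R}\big(\xi_Q^2+A_Q\big)\le C\sqrt{ng(\delta)}\le c_0/2 .$$
Hence $\mathbb E\sum_{Q\notin\mathcal R}\xi_Q^2\ge c_0/2$. Also,
$$\frac{c_0^2}4\le\Big(\mathbb E\sum_{Q\notin\mathcal R}A_Q\Big)^2\le\mathbb E\#\{Q:A_Q>0\}\cdot\mathbb E\sum_{Q\notin\mathcal R}A_Q^2,$$
so $\mathbb E\sum_{Q\notin\mathcal R}A_Q^2\ge cg(\delta)$.

By Lemma 9, the error is at least $a(c-Ca)\delta^r$ for (D), and at least $a(c-Ca)\delta^s\sqrt{g(\delta)}$ for (B). Fix $a$ small. The supremum over $\mathcal F$ dominates both averages, which proves the theorem. ∎

**Proof of Corollary 1.** Equation (B) has constant $\sigma$, which gives the lower bound. For the upper bound, apply Theorem 1 with $r=s+1$ and note that $\delta_n\le Cn^{-1/2}$. ∎

**Proof of Theorem 2.** The error bounds in (i) and (ii) follow from Lemmas 4–6. A step of Scheme I has bounded cost. A step of Scheme II costs at most a constant times the number of $h$-cubes visited by $W$ during $[0,h]$. Lemma 3 and (3.5) bound its mean, and there are $1/h$ steps.

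For (iii), let $B$ be a Wiener process on $[0,1]$, and let $\mathcal G$ be generated by its iterated integrals of weight at most $l$. It is shown in the Appendix that, for some $\omega\ge1$, the variable $\zeta=\int_0^1e^{\mathrm i\omega B_t}dB_t$ satisfies
$$v:=\mathbb E\big|\zeta-\mathbb E[\zeta|\mathcal G]\big|^2>0.$$
Put $h=1/n$ and $\delta=\sqrt h/\omega$. Consider the equation whose first coordinate is $x_0^{(1)}+W$, whose second is
$$x_0^{(2)}+a\delta^r\int_0^t\cos(W_u/\delta)\,dW_u,$$
and whose other coordinates are constant. Consider also the same equation with $\sin$ in place of $\cos$. Both belong to $\mathcal F$ for small $a$.

By scaling,
$$\int_0^1e^{\mathrm iW_t/\delta}dW_t=\sqrt h\sum_ke^{\mathrm iW_{kh}/\delta}\zeta_k,$$
where $\zeta_k$ is the copy of $\zeta$ built from the $k$-th interval. The phases are $\mathcal G_{n,l}$-measurable. Given $\mathcal G_{n,l}$, the $\zeta_k$ are independent, and each has expected conditional variance $v$. The two squared errors therefore add up to $a^2\delta^{2r}v$, so one of them is at least $c_ln^{-r}$. ∎

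**Proof of Theorem 3.** *Lower bound.* Use (D) with $\delta=\kappa\delta_n$, and write $g=g(\delta)$. Put $\xi=(\xi_Q)\in\ell^2$ and $\hat\xi=\mathbb E[\xi|\mathsf c(W)]$. After averaging over the signs, the contribution of $X^0_1$ to the error is orthogonal to that of $\sum\eta_Q\xi_Q$. By Lemma 9, the error is thus at least
$$a\delta^r\big(\|\xi-\hat\xi\|_2-Ca\big).$$
It suffices to bound $\|\xi-\hat\xi\|_2$ below by a constant.

Fix $H>0$. Stop the martingale $\int\varphi_Q(\Xi)\,dW^1$ when its quadratic variation reaches $Hg$, and let $\xi'_Q$ be the value at time $1$. By Lemma 8,
$$\|\xi-\xi'\|_2^2\le\sum_Q\frac{\mathbb E\tau_Q^2}{Hg}\le\frac CH,\qquad\|\xi'\|_2^2\ge c_0-\frac CH .$$
The martingales are orthogonal, because the $\varphi_Q$ have disjoint supports. So, for fixed $v\in\ell^2$, the variable $v\cdot\xi'$ is the terminal value of a continuous martingale with quadratic variation at most $Hg|v|^2$. Hence
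$$\mathbb E\exp\Big(\frac{2v\cdot\xi'-|v|^2}{2Hg}\Big)\le1 .$$
The vector $\hat\xi$ takes at most $2^n$ values. Summing over them and applying Jensen's inequality gives $\mathbb E[2\hat\xi\cdot\xi'-|\hat\xi|^2]\le2Hgn\log2$. Therefore
$$\|\xi'-\hat\xi\|_2^2\ge c_0-C/H-2Hgn\log2 .$$
Choose $H$ large and then $\kappa$ small. The triangle inequality gives $\|\xi-\hat\xi\|_2\ge c$, and it remains to fix $a$ small.

*Upper bound.* If $m\ge2$, use Scheme I without its random correction. As $s\ge r=\mu$, the correction is $O(\lambda^{\mu+2})$, so (3.4) is preserved. If $m=1$, use Scheme II and retain only the localized integrals with $|i|\le h^{-1/2}\log(1/h)$.

For each step, clip every retained integral to $[-1,1]$ and round it to a multiple of $h^M$. The rounded values form the code, which does not depend on $(b,\sigma)$. Let $\widetilde\Phi$ be the one-step map computed from them.

For $y\in D$ one has $\Lambda\le h^{-1/2}$. So the sum of the moduli of the coefficients of the retained integrals is at most $Ch^{-C}$, with $C$ independent of $M$. Consider the event that a retained integral exceeds $1$ in modulus or, when $m=1$, that $W$ visits a discarded cube. Its probability is smaller than every power of $h$, since each integral is $O(\sqrt h)$ and $\sup_{t\le h}|W_t|/\sqrt h$ has Gaussian tails.

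Outside this event, $|\widetilde\Phi-\Phi|\le Ch^{M-C}$. Moreover, $\Phi-y=O(1)$ and $|\widetilde\Phi-y|\le Ch^{-C}$. For a sufficiently large fixed $M$, it follows that $\widetilde\Phi-\Phi=O(\lambda^{\mu+2})$. Hence $\widetilde\Phi$ satisfies (3.4), and Lemma 4 applies.

For $m\ge2$, this gives error $Ch^{r/2}$ with $Ch^{-1}\log(1/h)$ bits. For $m=1$, it gives error $Ch^r$ with $Ch^{-3/2}\log^2(1/h)$ bits. Thus
$$\bar e_n\le C(n/\log n)^{-r/2}\quad(m\ge2),\qquad\bar e_n\le C(n/\log^2n)^{-2r/3}\quad(m=1).$$
Both imply the stated bound. ∎

## 5. Examples

For $m=r=1$ and $S=\{0\}$, one step of Scheme II is
$$\Phi(y)=y+\sum_i\Big(b(z_i)\int_0^h\chi_i(t)\,dt+\sigma(z_i)\int_0^h\chi_i(t)\,dW_t\Big),\qquad z_i=y+h\sigma(y)i.$$
Within the class $\mathcal F$ of locally Lipschitz coefficients, it has order $2/3$ per unit cost, compared with $1/2$ for Euler-type schemes.

Next, consider the two test equations of [19]:
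$$dX=X(1-X^2)\,dt+\xi(1-X^2)\,dW,\qquad dX=X(1-|X|^3)\,dt+\xi|X|^{5/2}dW.$$
By the Appendix of [19], both satisfy A-1 when $(p_0-1)\xi^2\le2$, and A-2 for some $p_1>2$ when $\xi^2<4/5$.

For the first equation, $\rho=2$ and $r,s$ are arbitrary. Scheme I has any prescribed order $\gamma\ge1/2$, provided that $\xi^2\le2/(8\gamma+9)$.

For the second equation, $r=\rho=5/2$ and $s=4$. Theorem 2(ii) requires $p_0\ge37$, which is available when $\xi^2\le1/18$. This contains the range treated in [19], and the guaranteed order per unit cost rises from $5/4$ to $5/3$.

## 6. Appendix

**1. Proof of Remark 2.** Write $r=k+\beta$, and let $T$ be the Taylor polynomial of $\sigma$ at $z$ of degree $k$. By A-4, the $k$-th derivatives of $\sigma$ have $\beta$-Hölder constant at most $C\Lambda(z)(1+u)^\rho$ on the ball of radius $u$ around $z$. Taylor's formula gives (2.2) with $T$ in place of $P$.

The polynomial $P-T$ interpolates $\sigma-T$, whose values on $z+\delta S$ are at most $C\Lambda(z)\delta^r$. By scaling, its coefficients of degree $j$ are at most $C\Lambda(z)\delta^{r-j}$. This proves the bound on the coefficients of $P$, and shows that $P-T$ also satisfies both estimates in (2.2). The proof for $b$ is identical.

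**2. The variable $\zeta$ is not $\mathcal G$-measurable for some $\omega\ge1$.** Suppose otherwise. The map $\omega\mapsto\zeta-\mathbb E[\zeta|\mathcal G]$ is entire with values in $\mathcal L^2$, so it vanishes identically. Then every $\int_0^1B^j\,dB$ is $\mathcal G$-measurable. By Itô's formula, so is every $J_j=\int_0^1B_t^j\,dt$.

Let $I\in\mathbb R^N$ list the generators of $\mathcal G$, and put $J=(J_1,\dots,J_{N+1})$. Then $J=\phi(I)$ almost surely, for some Borel map $\phi$.

Expand $B=\sum_i\gamma_i\mathsf e_i$ in Schauder functions, with independent standard Gaussian coefficients. Almost surely, $1,B,\dots,B^N$ are linearly independent in $L^2[0,1]$. The span of the $\mathsf e_i$ is dense in this space, so the matrix
$$\frac{\partial J_j}{\partial\gamma_i}=j\int_0^1B_t^{j-1}\mathsf e_i(t)\,dt$$
has rank $N+1$. Hence some fixed minor of size $N+1$ is nonzero with positive probability. Let $\gamma\in\mathbb R^{N+1}$ be the corresponding coefficients.

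Given the remaining coefficients, $I$ and $J$ are polynomials in $\gamma$, since their components lie in finite sums of Wiener chaoses. By Fubini's theorem, the remaining coefficients can be fixed so that the minor is a nonzero polynomial and $J=\phi(I)$ for Lebesgue almost every $\gamma$.

On some open set, $J$ is then injective and $I$ has constant rank at most $N$. By the rank theorem, in suitable local coordinates $I$ does not depend on the last coordinate. Fubini's theorem now gives two distinct points with the same value of $I$, both satisfying $J=\phi(I)$. This contradicts the injectivity of $J$. ∎
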